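\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Far-Field Asymptotics and Ionization\\ of Local Defects in Insulating Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study local defects of arbitrary strength in an insulating crystal, in the reduced Hartree--Fock model with Coulomb interaction. We find the leading behavior at infinity of the self-consistent potential and of the electronic density. The density of a charged defect is an oscillating function of size $|x|^{-2}$ and is never integrable. This disproves a conjecture of Canc\`es and Lewin on isotropic crystals. For a localized defect and a Fermi level inside the gap, the density is integrable if and only if the net charge and the dipole moment both vanish. Using the asymptotics, we prove that every defect has a neutral ground state, and that a localized defect binds only finitely many electrons or holes.
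\end{abstract}

\section{Introduction}

Let $\Lambda$ be a lattice in $\R^3$, with unit cell a parallelepiped $Y$ centered at the origin. Let
\[
H_0=-\tfrac12\Delta+V_{\rm per}
\]
be the mean-field Hamiltonian of a perfect crystal in the reduced Hartree--Fock model \cite{CLL,CDL}. The potential $V_{\rm per}\in L^2_{\rm loc}(\R^3)$ is real and $\Lambda$-periodic. We assume throughout that the crystal is an insulator: if $N_0\ge1$ is the number of electrons per cell, then the top $\Sigma_-$ of the $N_0$-th band and the bottom $\Sigma_+$ of the next band satisfy $\Sigma_-<\Sigma_+$. The Fermi sea is $P=\one_{(-\infty,\Sigma_-]}(H_0)$, and $P^\perp=1-P$.

A local defect is a real function $\nu\in L^1(\R^3)\cap L^2(\R^3)$, the change in the density of nuclear charge. We write $Z=\int\nu$. In the model of Canc\`es, Deleurence and Lewin \cite{CDL}, the electrons are described by a density matrix $P+Q$, with $Q$ in the convex set
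\[
\cK=\Big\{Q=Q^*:\ 0\le P+Q\le1,\ \ (1-\Delta)^{\frac12}Q\in\gS_2,\ \ (1-\Delta)^{\frac12}Q^{\pm\pm}(1-\Delta)^{\frac12}\in\gS_1\Big\}.
\]
Here $Q^{--}=PQP$, $Q^{++}=P^\perp QP^\perp$, and $\gS_1$, $\gS_2$ are the trace class and the Hilbert--Schmidt class on $L^2(\R^3)$. The number of added electrons is $\Tr_0Q=\Tr Q^{++}+\Tr Q^{--}$. Each $Q\in\cK$ has a density $\rho_Q\in L^2(\R^3)$, and its energy at Fermi level $\mu$ is
\begin{equation}\label{energy}
\cE_\mu(Q)=\Tr_0\big((H_0-\mu)Q\big)-D(\rho_Q,\nu)+\tfrac12D(\rho_Q,\rho_Q).
\end{equation}
The first term is understood in the sense of quadratic forms, and $D$ is the Coulomb form, with kernel $|x-y|^{-1}$. A minimizer of $\cE_\mu$ on $\cK$ is called a \emph{ground state}. Ground states exist for every $\mu\in(\Sigma_-,\Sigma_+)$ \cite{CDL}. The potential, the Hamiltonian and the net charge of a ground state are
\[
V=(\rho_Q-\nu)*|x|^{-1},\qquad H=H_0+V,\qquad q=Z-\Tr_0Q .
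\]

Our results involve two objects that depend only on the perfect crystal and are defined in Section 2.3. One is the macroscopic permittivity $\epsilon\ge I$, the real symmetric matrix of Adler and Wiser \cite{Adler,Wiser}. The other is the vector $\chi=(\chi_1,\chi_2,\chi_3)$ of periodic correctors. We set
\[
\Gamma(x)=\big(\det\epsilon\ \,x\cdot\epsilon^{-1}x\big)^{-1/2},\qquad p=-\frac1{4\pi}\Delta\chi .
\]
Thus $-{\rm div}(\epsilon\nabla\Gamma)=4\pi\delta_0$, and $p$ is periodic with mean zero.

The first theorem determines the tail of an arbitrary ground state in an averaged sense.

\begin{theorem}\label{t1}
Let $\nu\in L^1(\R^3)\cap L^2(\R^3)$ and let $Q$ be a ground state. Then
\begin{equation}\label{t1a}
\lim_{r\to\infty}\frac1{r^2}\int_{|x|<r}|V+q\Gamma|=0,\qquad
\lim_{r\to\infty}\frac1r\int_{1<|x|<r}|\rho_Q+q\,p\cdot\nabla\Gamma|=0 .
\end{equation}
Moreover,
\begin{equation}\label{t1b}
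\lim_{r\to\infty}\frac1r\int_{|x|<r}|\rho_Q|=c_0|q|,
\end{equation}
where $c_0>0$ depends only on the crystal. In particular, $\rho_Q\notin L^1(\R^3)$ whenever $q\neq0$.
\end{theorem}

For localized defects the asymptotics hold cell by cell, and they decide exactly when the density is integrable. Let $\la x\ra=(1+|x|^2)^{1/2}$.

\begin{theorem}\label{t2}
Suppose that
\begin{equation}\label{decay}
\|\nu\|_{L^2(B(x,1))}\le M\la x\ra^{-6}\qquad\text{for all }x\in\R^3,
\end{equation}
and let $Q$ be a ground state with $\mu\in(\Sigma_-,\Sigma_+)$. Then, for $|x|\ge2$,
\begin{equation}\label{t2a}
|V(x)+q\Gamma(x)|+|x|\,\|\rho_Q+q\,p\cdot\nabla\Gamma\|_{L^2(B(x,1))}\le C|x|^{-2}\ln|x| .
\end{equation}
If $q=0$, there is a vector $d\in\R^3$, the dipole moment, such that for $|x|\ge2$,
\begin{equation}\label{t2b}
|V(x)-d\cdot\nabla\Gamma(x)|+|x|\,\|\rho_Q-p\cdot\nabla(d\cdot\nabla\Gamma)\|_{L^2(B(x,1))}\le C|x|^{-3}.
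\end{equation}
The constant $C$ does not depend on $x$. Furthermore,
\begin{equation}\label{t2c}
Q\in\gS_1\quad\Longleftrightarrow\quad\rho_Q\in L^1(\R^3)\quad\Longleftrightarrow\quad q=0\text{ and }d=0 .
\end{equation}
\end{theorem}

Whether $Q\in\gS_1$, and whether $\rho_Q\in L^1$, was left open in \cite[Remark 3]{CDL}. Canc\`es and Lewin \cite[Theorem 2]{CL} treated small defects with $Z\ne0$. They proved that $\Tr_0Q=0$, so that $q=Z$, that $Q\notin\gS_1$, and that $\rho_Q\notin L^1$ if the dielectric response of the crystal is anisotropic. For isotropic crystals they conjectured that $\rho_Q\in L^1$ \cite[Section 4]{CL}. The analogous statement for the polarized Dirac sea is true, by a theorem of Gravejat, Lewin and S\'er\'e \cite{GLS}. Theorem \ref{t1} shows that the conjecture fails in every isotropic insulator. Under (\ref{decay}), the criterion (\ref{t2c}) answers both questions of \cite{CDL}, with no smallness or symmetry assumption.

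The matrix $\epsilon$ was derived in \cite{CL} as well, for the spread-out defects $\eta^3\nu(\eta x)$ in the weak limit $\eta\to0$. Here the screened Coulomb law is obtained for one fixed defect. Rapid decay of the potential is known for Yukawa interactions \cite{Lahbabi} and for small defects at positive temperature \cite{Levitt}. In Thomas--Fermi--von Weizs\"acker theory, local defects are always neutral \cite{CE}. Supercell approximations of (\ref{energy}) for small defects are analyzed in \cite{GL}.

The last theorem concerns the problem with a prescribed number $N\in\R$ of added electrons,
\begin{equation}\label{EN}
E(N)=\inf\big\{\cE_0(Q):\ Q\in\cK,\ \Tr_0Q=N\big\}.
\end{equation}

\begin{theorem}\label{t3}
Let $\nu\in L^1(\R^3)\cap L^2(\R^3)$. The set of $N$ for which $E(N)$ is attained is a closed interval containing $Z$. In particular, the neutral defect has a ground state. If $\nu$ satisfies (\ref{decay}), this interval is contained in $[-C,C]$, where $C$ depends only on the crystal and on $M$.
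\end{theorem}

Problem (\ref{EN}) was introduced in \cite{CDL}, where existence is characterized by binding inequalities and the admissible $N$ are shown to form an interval. What is new in Theorem \ref{t3} is that the interval contains $Z$ and is bounded. For molecules in vacuum, these facts correspond to Zhislin's theorem \cite{Zhislin} and Lieb's bound on the ionization \cite{Lieb}. See \cite{Solovej} for the reduced Hartree--Fock model and \cite{GLS} for the Dirac sea. We know of no earlier result of either kind for the model (\ref{energy}). The band edges are allowed to be degenerate. We make no claim about the optimal size of $C$.

The proofs are based on a homogenization argument. The self-consistent equation can be written as
\[
\cL V=4\pi F,\qquad \cL=-\Delta+4\pi\Pi,
\]
where $\Pi$ is the linear response operator of the Fermi sea and $F$ contains $\nu$ and the nonlinear response. A small constant added to the potential does not move the Fermi sea. Hence, far from the defect, the nonlinear response is quadratic in $\nabla V$, and not merely in $V$. This makes $F$ integrable, with $\int F=-q$, however strong the defect is.

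The operator $\cL$ is periodic but nonlocal. We expand its fundamental solution with correctors in both variables, as was done for differential operators in \cite{AL,KLS}. To justify the expansion we use Bloch waves, as in \cite{Se,KR}. A sum rule shows that $\xi\cdot\chi\not\equiv0$ for every $\xi\ne0$, which gives $c_0>0$.

For Theorem \ref{t3}, the Coulomb tail produces infinitely many bound states near a band edge, as in Zhislin's argument. The bound on $N$ adapts Lieb's method of multiplying the equation by the distance to the nuclei. The additional points are a weighted positivity estimate for $\cL^{-1}$, and a pointwise bound that absorbs the nonlinear polarization into the repulsion between the bound particles.

\section{Preliminaries}

For $a\in\Lambda$ let $Y_a=a+Y$, $\omega_a(x)=\la x-a\ra$ and $\kappa_s(a)=\la a\ra^{-s}$. For convolution on $\Lambda$ we have
\begin{equation}\label{conv}
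\kappa_s*\kappa_t\le C\kappa_s\qquad\text{if }0\le s\le t\text{ and }t>3 .
\end{equation}
For a function $F$ we put $[F]_a=\|F\|_{L^2(Y_a)}$, and we let $\cX$ be the space with norm $\sum_a[F]_a$. For a bounded operator $A$ we put
\[
[A]_a=\sup\big\{\|\varphi A\|_{\gS_1}:\ \varphi\in L^\infty,\ \varphi=0\text{ outside }Y_a,\ \|\varphi\|_2\le1\big\}.
\]
If these numbers are finite, the relation $\int\varphi\rho_A=\Tr(\varphi A)$ defines the density $\rho_A$, and
\begin{equation}\label{loc}
[\rho_A]_a\le[A]_a,\qquad\|A\|_{\gS_1}\le C\sum_a[A]_a .
\end{equation}
Finally, $\mu_0=(\Sigma_-+\Sigma_+)/2$ and $\eta_0=(\Sigma_+-\Sigma_-)/8$.

\subsection{The variational problem}

We use three facts from \cite[Proposition 1, Corollaries 1 and 2, Theorem 2 and its proof]{CDL}. See \cite[Section 2.3]{CL} for the setting of a general lattice.
\begin{enumerate}
\item[(P1)] For $Q\in\cK$ one has $\rho_Q\in L^2$, $D(\rho_Q,\rho_Q)<\infty$, and $\int\varphi\rho_Q=\Tr_0(Q\varphi)$ for $\varphi\in L^2\cap L^\infty$. On $\gS_1$, $\Tr_0$ is the usual trace.
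\item[(P2)] If $e\in(\Sigma_-,\Sigma_+)$, then $\Tr_0((H_0-e)Q)\ge0$ on $\cK$, and $\cE_e$ has a minimizer.
\item[(P3)] These functionals $\cE_e$ are coercive and weakly-$*$ lower semicontinuous. That is, if $\cE_{\mu_0}(Q_n)$ is bounded, then there are a subsequence and $Q\in\cK$ with $\cE_e(Q)\le\liminf\cE_e(Q_n)$ for all $e\in(\Sigma_-,\Sigma_+)$.
\end{enumerate}
By (P1), the potential of a ground state satisfies $V\in L^6$ and $\nabla V\in H^1$. So $V$ is continuous and tends to zero at infinity, and $H$ has the same essential spectrum as $H_0$. For $\mu$ inside the gap, the next lemma is part of \cite[Theorem 2]{CDL}. We also need it at the edges.

\begin{lemma}\label{lEL}
Let $\mu\in\R$, let $Q$ minimize $\cE_\mu$, and put $\gamma=P+Q$. Then $\mu\in[\Sigma_-,\Sigma_+]$, $\gamma$ commutes with $H$, and
\begin{equation}\label{scf}
\one_{(-\infty,\mu)}(H)\le\gamma\le\one_{(-\infty,\mu]}(H).
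\end{equation}
\end{lemma}

\begin{proof}
Let $u\in H^2$, $\tau\in\R$ and $B=(1+i\tau)|u\ra\la u|$. For $t\ge0$, the operator $\gamma_t=e^{-tB}\gamma e^{-tB^*}$ lies between $0$ and $1$. The range of $\gamma_t-\gamma$ is contained in the span of $u,\gamma u\in H^1$, so $\gamma_t-P\in\cK$. Differentiating the energy at $t=0$ gives
\[
{\rm Re}\,\big\{(1+i\tau)\la\gamma u,(H-\mu)u\ra\big\}\le0 .
\]
Since $\tau$ is arbitrary, $\la\gamma u,(H-\mu)u\ra$ is real and nonpositive. By polarization, $\gamma$ commutes with $H$. The same variation applied to $1-\gamma$ gives $\la(1-\gamma)u,(H-\mu)u\ra\ge0$, and (\ref{scf}) follows.

If $\mu>\Sigma_+$, take unit vectors $u_n\rightharpoonup0$ with $(H_0-\Sigma_+)u_n\to0$. Then also $(H-\Sigma_+)u_n\to0$, so $\la u_n,Qu_n\ra\to1$ by (\ref{scf}). This contradicts the compactness of $Q$. The case $\mu<\Sigma_-$ is excluded in the same way.
\end{proof}

\subsection{Local estimates for the response}

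For a real bounded $W$, write $R_W=R_W(z)=(z-H_0-W)^{-1}$. We start with a version of the Combes--Thomas estimate \cite{CT}.

\begin{lemma}\label{lCT}
Let $\|W\|_\infty\le L$, $|z|\le L$ and $s\ge0$. Let $0<\delta\le1$ be at most the distance from $z$ to the spectrum of $H_0+W$. Then
\begin{equation}\label{ct}
\|\omega_a^{-s}R_Wv\|_2+\|\omega_a^{-s}R_Wv\|_\infty\le C\delta^{-1-s}\|\omega_a^{-s}v\|_2,
\end{equation}
where $C$ depends only on $s$, $L$ and the crystal. Consequently, $R_W^{(s)}=\omega_a^{-s}R_W\omega_a^s$ extends to a bounded operator, and $\|UR_W^{(s)}\|_{\gS_2}\le C\delta^{-1-s}\|U\|_2$ for $U\in L^2$.
\end{lemma}

\begin{proof}
Let $u=R_Wv$ and $h=\la\tau(x-a)\ra^{-s}$ with $0<\tau\le1$. Then
\[
(z-H_0-W)(hu)=hv+\nabla h\cdot\nabla u+\tfrac12u\Delta h,\qquad|\nabla h|+|\Delta h|\le C\tau h .
\]
Hence $\|hu\|_{H^2}\le C\delta^{-1}(\|hv\|_2+\tau\|hu\|_{H^1})$. We absorb the last term by taking $\tau=c\delta$. Since $\omega_a^{-s}\le h\le\tau^{-s}\omega_a^{-s}$ and $H^2\subset L^\infty$, we get (\ref{ct}). The last claim follows from $\|UA\|_{\gS_2}\le\|U\|_2\|A\|_{L^2\to L^\infty}$.
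\end{proof}

The linear response of the Fermi sea is given by
\[
Q_1(W)=\frac1{2\pi i}\oint R_0WR_0\,dz,\qquad\Pi W=-\rho_{Q_1(W)},
\]
where the contour surrounds the occupied bands \cite[Section 3]{CL}. Note that $Q_1(1)=0$. The factorization $\varphi R_0WR_0=(\varphi\omega_a^sR_0^{(s)})(\omega_a^{-s}WR_0)$ gives
\begin{equation}\label{Q1}
[\Pi W]_a\le[Q_1(W)]_a\le C_s\|\omega_a^{-s}W\|_2\qquad\text{for every }s\ge2 .
\end{equation}
Thus the norms of the blocks $\one_{Y_a}\Pi\one_{Y_b}$ decay faster than any power of $|a-b|$. So $\Pi$ extends, complex linearly, to all $W$ for which $[W]_a$ grows at most polynomially. It commutes with lattice translations and with complex conjugation, and $\Pi1=0$. By the spectral theorem,
\[
Q_1(W)=-\int_0^\infty\big(e^{-tH_0}P^\perp WPe^{tH_0}+e^{tH_0}PWP^\perp e^{-tH_0}\big)\,dt .
\]
Therefore $Q_1(W)^{\pm\pm}=0$. Also, for real $\varphi,W\in C_c^\infty$,
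\[
\int\varphi\,\Pi W=2\,{\rm Re}\int_0^\infty\la A_t(\varphi),A_t(W)\ra_{\gS_2}\,dt,\qquad A_t(W)=e^{-tH_0/2}P^\perp WPe^{tH_0/2}.
\]
Hence $\Pi$ is self-adjoint and nonnegative on $L^2$.

Given $L$, we call $f\in C_c^\infty(\R;[0,1])$ \emph{admissible} if $f=1$ on $[\inf\sigma(H_0)-L-2\eta_0,\ \Sigma_-+2\eta_0]$ and $f=0$ on $[\Sigma_+-2\eta_0,\infty)$.

\begin{lemma}\label{lT}
Let $W\in H^1_{\rm loc}$ be real with $\|W\|_\infty\le L$, and let $f$ be admissible. Put $g_a=[\nabla W]_a$ and $T=f(H_0+W)-P-Q_1(W)$. Then $[T]_a\le C$ and
\begin{equation}\label{Q1g}
[Q_1(W)]_a^2\le C(\kappa_{11}*g^2)_a
\end{equation}
for all $a$. If $|\fint_{Y_a}W|\le\eta_0$, then
\begin{equation}\label{Tg}
[T]_a\le C(\kappa_{11}*g^2)_a .
\end{equation}
The constants depend only on $L$, $f$ and the crystal.
\end{lemma}

\begin{proof}
Let $c_a=\fint_{Y_a}W$. If $Y_a\subset B(a,r)$, Poincar\'e's inequality gives
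$\int_{B(a,r)}|W-c_a|^2\le Cr^5\int_{B(a,r)}|\nabla W|^2$. Summing over dyadic $r$, we obtain
\begin{equation}\label{poinc}
\|\omega_a^{-8}(W-c_a)\|_2^2\le C(\kappa_{11}*g^2)_a .
\end{equation}
Since $Q_1(W)=Q_1(W-c_a)$, estimate (\ref{Q1g}) follows from (\ref{Q1}).

Now let $c$ be a constant with $|c|\le\eta_0$, and let $U=W-c$. We use the Helffer--Sj\"ostrand formula \cite[Chapter 2]{Davies},
\[
f(H_0+W)=-\frac1\pi\int_{\mathbb C}\bar\partial\tilde f(z)\,R_W(z)\,d^2z,
\]
where $\tilde f$ has compact support and $|\bar\partial\tilde f|\le C|{\rm Im}\,z|^{30}$. Insert
\[
R_W=R_c+R_cUR_c+R_cUR_cUR_W .
\]
For small $|t|$ we have $f(H_0+c+tU)=\one_{(-\infty,\mu_0)}(H_0+tU)$. Comparing values and derivatives at $t=0$, we see that the first two terms contribute $P$ and $Q_1(U)=Q_1(W)$. For the third term we write
\[
\varphi R_cUR_cUR_W=\big(\varphi\omega_a^{16}R_c^{(16)}\big)\big(\omega_a^{-8}UR_c^{(8)}\big)\big(\omega_a^{-8}UR_W\big).
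\]
Lemma \ref{lCT} yields $[T]_a\le C\|\omega_a^{-8}U\|_2^2$. The choice $c=0$ gives $[T]_a\le C$. The choice $c=c_a$ gives (\ref{Tg}), by (\ref{poinc}).
\end{proof}

\subsection{Correctors and a sum rule}

Let $\cL=-\Delta+4\pi\Pi$, and let $Y^*$ be the Brillouin zone. We use the Bloch--Floquet decomposition \cite[Section XIII.16]{RS}. The fibers of $\cL$ act on periodic functions by
\[
\cL(k)=A(k)+4\pi\Pi(k),\qquad A(k)=-(\nabla+ik)^2,\qquad\Pi(k)=e^{-ik\cdot x}\,\Pi\,e^{ik\cdot x}.
\]
By (\ref{Q1}), $\Pi(k)$ is a smooth family of bounded nonnegative operators on $L^2(Y)$. The smooth function $\la1,\Pi(k)1\ra\ge0$ vanishes at $k=0$, so it is $O(|k|^2)$. Splitting a periodic function into its mean and a remainder, we deduce that
\begin{equation}\label{ell}
A(k)\le\cL(k)\le CA(k)\qquad\text{for }k\in Y^* .
\end{equation}
In particular, $\cL(k)\ge|k|^2$ on $Y^*$, and the kernel of $\cL(0)$ consists of the constants.

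For small $k$, the lowest eigenvalue $\lambda(k)$ of $\cL(k)$ is therefore simple and isolated. Let $u_k$ be its eigenfunction with $\fint_Yu_k=1$, which depends smoothly on $k$ in $H^2(Y)$. Put
\[
\phi_k=e^{ik\cdot x}u_k,\qquad m(k)=\lambda(k)\fint_Y|u_k|^2 .
\]
Since $\cL$ is real, $u_{-k}=\overline{u_k}$ and $m$ is even. We define $\epsilon$ and $\chi$ by
\begin{equation}\label{taylor}
m(k)=k\cdot\epsilon k+O(|k|^4),\qquad\phi_k=1+ik\cdot X+O(|k|^2)\ \text{ in }H^2(Y),\qquad X(x)=x+\chi(x).
\end{equation}
Then $\epsilon\ge I$, and $\chi\in H^2_{\rm loc}$ is real and periodic with mean zero. Differentiating $\cL\phi_k=\lambda(k)\phi_k$ at $k=0$ gives the cell problem
\begin{equation}\label{cell}
\cL(x_j+\chi_j)=0,\qquad j=1,2,3 .
\end{equation}
We also have $\fint_Y\cL(k)^{-1}1=(k\cdot\epsilon k)^{-1}+O(1)$, which is the Adler--Wiser definition of the permittivity.

The next lemma rests on a balance of forces. In an insulator, the force of a uniform field on the electrons must be compensated by the periodic potential, so the density has to change. This is a form of the acoustic sum rule of solid state physics \cite{PCM}.

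\begin{lemma}\label{lsum}
There is $c>0$ such that $\|\xi\cdot p\|_{L^1(Y)}\ge c|\xi|$ for all $\xi\in\R^3$.
\end{lemma}

\begin{proof}
Fix $\xi\neq0$, and write $\ell(x)=\xi\cdot x$ and $\partial=\xi\cdot\nabla$. If $\xi\cdot p=0$, then $\xi\cdot\chi=0$, and $\Pi\ell=0$ by (\ref{cell}). It is therefore enough to prove that
\begin{equation}\label{sum}
\int_YV_{\rm per}\,\partial(\Pi\ell)=-N_0|\xi|^2 .
\end{equation}

Let $\ell_n=n\tanh(\ell/n)$. Since $\oint R_0^2\,dz=0$, commuting $\ell_n$ with the second resolvent gives
\[
Q_1(\ell_n)=\frac1{2\pi i}\oint R_0^2\big(\nabla\ell_n\cdot\nabla+\tfrac12\Delta\ell_n\big)R_0\,dz .
\]
For bounded $\varphi$ with compact support, $\varphi R_0^2$ is trace class, and the remaining factor converges strongly and boundedly to $\partial R_0$. Also $\Pi\ell_n\to\Pi\ell$ in $L^2_{\rm loc}$, by (\ref{Q1}). Hence $-\Pi\ell$ is the density of the periodic operator $K=\frac1{2\pi i}\oint R_0^2\,\partial R_0\,dz$. In terms of its fibers, $-\Pi\ell=\fint_{Y^*}\rho_{K_k}\,dk$.

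Let $H_k$ and $P_k$ be the fibers of $H_0$ and $P$, acting on $k$-quasiperiodic functions. Let $\psi_1,\dots,\psi_{N_0}$ be eigenfunctions of $H_k$ that form an orthonormal basis of the range of $P_k$, with eigenvalues $e_j$. Evaluating the residues, we find
\[
K_k=\sum_{j\le N_0}\big(|v_j\ra\la\psi_j|+|\psi_j\ra\la v_j|\big),\qquad v_j=(H_k-e_j)^{-2}P_k^\perp\partial\psi_j .
\]
The functions $\psi_j$ and $v_j$ are bounded in $H^2(Y)$, uniformly in $k$. For $B=-\frac12\Delta-e_j$, integration by parts gives $\la\partial\psi_j,Bv_j\ra+\la B\psi_j,\partial v_j\ra=0$. Using this and $(H_k-e_j)\psi_j=0$, we get
\begin{align*}
\int_YV_{\rm per}\,\partial\rho_{K_k}
&=2\,{\rm Re}\sum_j\big(\la\partial\psi_j,V_{\rm per}v_j\ra+\la V_{\rm per}\psi_j,\partial v_j\ra\big)\\
&=2\sum_j\big\la\partial\psi_j,(H_k-e_j)^{-1}P_k^\perp\partial\psi_j\big\ra
=N_0|\xi|^2-(\xi\cdot\nabla_k)^2\sum_{j\le N_0}e_j(k).
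\end{align*}
The last step is second-order perturbation theory for the sum of the first $N_0$ eigenvalues. Because of the gap, this sum is a smooth periodic function of $k$. Averaging over $Y^*$ proves (\ref{sum}).
\end{proof}

\section{The fundamental solution}

For $F\in L^2$ with compact support, let $F_k(x)=\sum_aF(x+a)e^{-ik\cdot(x+a)}$ and
\[
GF=4\pi\fint_{Y^*}e^{ik\cdot x}\cL(k)^{-1}F_k\,dk .
\]
The integral converges by (\ref{ell}), and $\cL GF=4\pi F$. The operator $G$ is real and symmetric, and it commutes with lattice translations.

Let $\zeta\in C_c^\infty(\R^3;[0,1])$ be even, equal to $1$ near $0$, and supported in a small ball. We write $G=G_0+G_1$, where $G_0$ has the real symmetric kernel
\[
G_0(x,y)=\frac1{2\pi^2}\int\zeta(k)\frac{\phi_k(x)\overline{\phi_k(y)}}{m(k)}\,dk .
\]
This removes the singular part of $\cL(k)^{-1}$. The integrand for $G_1$ is smooth and periodic in $k$, so integration by parts gives
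\begin{equation}\label{G1}
\|G_1\|_{L^2(Y_b)\to H^2(Y_a)}\le C_s\la a-b\ra^{-s}\qquad\text{for every }s .
\end{equation}

We will use the seminorms $|u|_{0,a}=\|u\|_{H^2(Y_a)}$ and $|u|_{1,a}=\|\nabla u\|_{H^1(Y_a)}$. If $U$ is smooth away from $0$ and homogeneous of degree $-j$, we put $U^\chi=U+\chi\cdot\nabla U$. For $a\ne0$, Taylor's formula gives
\begin{equation}\label{twoscale}
\begin{aligned}
\|U^\chi(a+\cdot)-U(a)-X\cdot\nabla U(a)\|_{H^2(Y)}&\le C|a|^{-j-2},\\
\|\Delta U^\chi+4\pi p\cdot\nabla U\|_{L^2(Y_a)}&\le C|a|^{-j-2}.
\end{aligned}
\end{equation}
In the rest of this section, $l\in\{0,1\}$.

\begin{lemma}\label{lG}
Let $F$ be supported in $Y_b$, with $\|F\|_2\le1$. Then
\begin{equation}\label{Gsize}
|GF|_{l,a}\le C\la a-b\ra^{-1-l}.
\end{equation}
For $a\neq0$ there are functions $\Psi_a$, independent of $F$ and $b$, such that $|\Psi_a-\Gamma^\chi|_{0,a}\le C|a|^{-3}$ and
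\begin{equation}\label{Gexp}
\Big|GF-\Psi_a\int F+\sum_j(\partial_j\Gamma)^\chi\int X_jF\Big|_{l,a}\le C\la b\ra^2|a|^{-3-l}\qquad\text{if }|b|\le|a|/2 .
\end{equation}
Moreover, $G_0(x,y)\ge c\la x-y\ra^{-1}-C\la x-y\ra^{-6}$ for some $c>0$.
\end{lemma}

\begin{proof}
By (\ref{G1}) it suffices to treat $G_0$. Say that a compactly supported function $\sigma(k)$, with values in a Banach space, has order $j\ge-2$ if it is smooth for $k\ne0$ and $\|\partial^\alpha\sigma\|\le C_\alpha|k|^{j-|\alpha|}$ for all $\alpha$. Splitting smoothly at $|k|\sim\la z\ra^{-1}$ and integrating by parts in the outer region, we obtain
\begin{equation}\label{symbol}
\Big\|\int e^{ik\cdot z}\sigma(k)\,dk\Big\|\le C\la z\ra^{-3-j}.
\end{equation}

Define $\Psi:\R^3\to H^2(Y)$ by $\Psi(z)=\frac1{2\pi^2}\int e^{ik\cdot z}\zeta\phi_k\,m^{-1}dk$. Since $\phi_0=1$, the function $\zeta\phi_k/m$ has order $l-2$ for the seminorm $|\cdot|_{l,0}$. By (\ref{taylor}), it differs from $\zeta(1+ik\cdot X)/(k\cdot\epsilon k)$ by a function of order $0$ in $H^2(Y)$. Also $\frac1{2\pi^2}\int e^{ik\cdot z}(k\cdot\epsilon k)^{-1}dk=\Gamma(z)$, and inserting $\zeta$ changes this by a function that decays rapidly, together with its derivatives. Hence
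\begin{equation}\label{Psi}
|\partial^\alpha\Psi(z)|_{l,0}\le C\la z\ra^{-1-l-|\alpha|},\qquad
\big|\partial_z^\alpha\big(\Psi(z)-\Gamma(z)-X\cdot\nabla\Gamma(z)\big)\big|_{0,0}\le C|z|^{-3-|\alpha|},
\end{equation}
the latter for $z$ away from $0$.

For $x,y\in Y$ we have $\phi_k(a+x)\overline{\phi_k(b+y)}=e^{ik\cdot(a-b)}\phi_k(x)\overline{\phi_k(y)}$. We expand $\overline{\phi_k(y)}$ by (\ref{taylor}) and recall that $H^2(Y)\subset L^\infty(Y)$. By (\ref{symbol}), uniformly in $y\in Y$,
\begin{equation}\label{G0}
\big|G_0(a+\cdot,b+y)-\Psi(a-b)+X(y)\cdot\nabla\Psi(a-b)\big|_{l,0}\le C\la a-b\ra^{-3-l}.
\end{equation}
Together with (\ref{Psi}), this gives (\ref{Gsize}). It also shows that $G_0$ is bounded and equals $\Gamma(a-b)+O(|a-b|^{-2})$ on $Y_a\times Y_b$ for $a\neq b$. The lower bound for $G_0$ follows.

If $|b|\le|a|/2$, we expand $\Psi$ and $\nabla\Psi$ in (\ref{G0}) about $a$, and use $b+X(y)=X(b+y)$. This gives
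\[
\big|G_0(a+\cdot,b+y)-\Psi(a)+X(b+y)\cdot\nabla\Psi(a)\big|_{l,0}\le C\la b\ra^2|a|^{-3-l}.
\]
Let $\Psi_a$ be the translate of $\Psi(a)$ to $Y_a$. The remaining claims follow from (\ref{Psi}) and (\ref{twoscale}).
\end{proof}

By (\ref{Gsize}), $G$ extends to $\cX$, with $\cL GF=4\pi F$ and
\begin{equation}\label{Gconv}
|GF|_{l,a}\le C(\kappa_{1+l}*[F])_a .
\end{equation}

\begin{lemma}\label{lfar}
Let $F\in\cX$. Then
\begin{equation}\label{far0}
\lim_{r\to\infty}r^{l-2}\sum_{0<|a|<r}\Big|GF-\Gamma^\chi\int F\Big|_{l,a}=0 .
\end{equation}
If $[F]\le C\kappa_4$, then for $|a|\ge2$,
\begin{equation}\label{far1}
\Big|GF-\Gamma^\chi\int F\Big|_{l,a}\le C|a|^{-2-l}\ln|a| .
\end{equation}
If $[F]\le C\kappa_{11/2}$ and $\int F=0$, then for $|a|\ge2$ and $d=-\int XF$,
\begin{equation}\label{far2}
\big|GF-(d\cdot\nabla\Gamma)^\chi\big|_{l,a}\le C|a|^{-3-l}.
\end{equation}
\end{lemma}

\begin{proof}
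Suppose $[F]\le C\kappa_s$ with $s\ge4$. By (\ref{Gsize}), the cells with $|b|>|a|/2$ contribute $O(|a|^{2-l-s})$ to $GF$ and to $\Psi_a\int F$, in the seminorm $|\cdot|_{l,a}$. If $s>4$, the same is true for $(\partial_j\Gamma)^\chi\int X_jF$. On the other cells we use (\ref{Gexp}). For $s=4$, the dipole terms and the errors together are bounded by $C|a|^{-2-l}\sum_{|b|\le|a|/2}\la b\ra^{-3}$, which gives (\ref{far1}). For $s=11/2$ we have $\sum_b\la b\ra^2[F]_b<\infty$, which gives (\ref{far2}).

By (\ref{Gconv}), the expression in (\ref{far0}) is at most $C\|F\|_\cX$ for $r\ge1$. By (\ref{far1}), it tends to zero when $F$ has compact support. Such functions are dense in $\cX$.
\end{proof}

\begin{lemma}\label{luniq}
Suppose that $\sup_a|u|_{0,a}<\infty$, that $u\to0$ at infinity, and that $\cL u=4\pi F$ with $F\in\cX$. Then $u=GF$.
\end{lemma}

\begin{proof}
By (\ref{Gconv}), $h=u-GF$ has the same first two properties, and $\cL h=0$. Let $\tau$ be the translation by some $b\in\Lambda\setminus\{0\}$, and let $\varphi=(\tau-1)^3\psi$ with $\psi\in C_c^\infty$. In the integral for $G_0\psi$, the difference operator inserts a smooth factor vanishing to third order at $k=0$. By (\ref{symbol}) and (\ref{G1}), $|G\varphi|_{0,a}\le C\la a\ra^{-4}$. This is summable, so
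\[
4\pi\int h\varphi=\int h\,\cL G\varphi=\int G\varphi\,\cL h=0 .
\]
Thus $n\mapsto h(x+nb)$ is a polynomial on $\mathbb Z$ for every $x$. Since it tends to zero, $h=0$.
\end{proof}

We do not know whether the kernel of $G$ is positive near the diagonal. The following estimate is a sufficient substitute.

\begin{lemma}\label{lpos}
Let $0\le\varrho\in\cX$, and let $\theta\ge0$ be bounded and $1$-Lipschitz. Then
\[
\int\theta^2\varrho\,G\varrho\ge c\iint\frac{\theta(x)^2\varrho(x)\varrho(y)}{\la x-y\ra}\,dx\,dy-C\|\varrho\|_2^2,
\]
where $c>0$ and $C$ depend only on the crystal.
\end{lemma}

\begin{proof}
The left side equals $\la\theta\varrho,G(\theta\varrho)\ra+\frac12\la\varrho,[\theta,[\theta,G]]\varrho\ra$. By (\ref{ell}), $\cL(k)^{-1}\ge cA(k)^{-1}$, so the first term is at least $cD(\theta\varrho,\theta\varrho)$. By (\ref{G1}), the double commutator $[\theta,[\theta,G_1]]$ is bounded on $L^2$, uniformly in $\theta$. By Lemma \ref{lG}, the kernel of $[\theta,[\theta,G_0]]$ is at least
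\[
c(\theta(x)-\theta(y))^2\la x-y\ra^{-1}-C\la x-y\ra^{-4}.
\]
It remains to use Young's inequality and $\theta(x)\theta(y)+(\theta(x)-\theta(y))^2\ge\frac12\theta(x)^2$.
\end{proof}

\section{Far-field asymptotics}

Let $Q$ be a ground state with Fermi level $\mu$, let $L\ge\|V\|_\infty$, and put $g_a=[\nabla V]_a$. We distinguish two cases, which correspond to the upper and lower signs below.
\begin{itemize}
\item If $\mu\ge\mu_0$, choose an admissible $f$ that vanishes on $[\mu_0,\infty)$, and let $I_+=[\Sigma_-+2\eta_0,\mu]$.
\item If $\mu<\mu_0$, choose an admissible $f$ that equals $1$ on $[\Sigma_-,\mu_0]$, and let $I_-=[\mu,\Sigma_+-2\eta_0]$.
\end{itemize}
With $T=f(H)-P-Q_1(V)$ and $\beta=\pm(P+Q-f(H))$ we have
\begin{equation}\label{dec}
Q=Q_1(V)+T\pm\beta .
\end{equation}

\begin{lemma}\label{ldec}
We have $\sum_a[T]_a<\infty$ and $\beta=\sum_jn_j|\psi_j\ra\la\psi_j|$, where $0\le n_j\le1$, $\sum_jn_j<\infty$, and the $\psi_j$ are orthonormal eigenfunctions of $H$ with eigenvalues in $I_\pm$. The density $\varrho=\sum_jn_j|\psi_j|^2$ satisfies
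\begin{equation}\label{rh}
\|\varrho\|_{L^\infty(Y_a)}\le C\int\omega_a^{-4}\varrho,
\end{equation}
with $C$ depending only on $L$ and the crystal. In particular, $\varrho\in\cX$. Finally,
\begin{equation}\label{main}
\cL V=4\pi F,\qquad F=\rho_T\pm\varrho-\nu,\qquad\int F=-q .
\end{equation}
\end{lemma}

\begin{proof}
Since $g\in\ell^2$ and $|V|\le\eta_0$ outside finitely many cells, Lemma \ref{lT} gives $\sum_a[T]_a<\infty$. So $T\in\gS_1$. By Lemma \ref{lEL}, $\beta$ commutes with $H$ and $0\le\beta\le\one_{I_\pm}(H)$. The diagonal blocks of $Q_1(V)$ vanish, so by (\ref{dec}) the blocks $P\beta P$ and $P^\perp\beta P^\perp$ are trace class. Since $\beta\ge0$, it follows that $\beta\in\gS_1$ and
\[
\Tr_0Q=\Tr T\pm\Tr\beta=\int(\rho_T\pm\varrho).
\]
Diagonalizing $H$ on the eigenspaces of $\beta$ gives the stated expansion. If $H\psi_j=e_j\psi_j$, then $\psi_j=(i-e_j)R_V(i)\psi_j$, and (\ref{rh}) follows from (\ref{ct}) with $s=2$.

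By (\ref{dec}), $\varphi Q$ is trace class for bounded $\varphi$ with compact support. So (P1) gives $\rho_Q=-\Pi V+\rho_T\pm\varrho$. Inserting this in $-\Delta V=4\pi(\rho_Q-\nu)$ proves (\ref{main}).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t1}]
Since $\nu$ need not belong to $\cX$, we first smooth it. Let $v=4\pi(1-\Delta)^{-1}\nu\in H^2$. The kernel $e^{-|x|}/|x|$ is in $\cX$ and $\nu\in L^1$, so $v\in\cX$. Also $\Delta v=v-4\pi\nu\in L^1$. By (\ref{main}),
\[
\cL(V+v)=4\pi\widetilde F,\qquad\widetilde F=\rho_T\pm\varrho-\frac v{4\pi}+\Pi v\in\cX .
\]
We have $\int v=4\pi Z$ and $\int\Pi v=\int v\,\Pi1=0$, so $\int\widetilde F=-q$. By Lemma \ref{luniq}, $V+v=G\widetilde F$.

Now apply (\ref{far0}), with $l=0$ for $V$ and with $l=1$ for $\rho_Q=\nu-\Delta V/(4\pi)$. The integrable functions $v$, $\Delta v$ and $\nu$ do not affect the limits. In view of (\ref{twoscale}), we obtain (\ref{t1a}).

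Finally, replacing $\nabla\Gamma$ by $\nabla\Gamma(a)$ on $Y_a$ and passing to the limit in the Riemann sums, we find
\[
\lim_{r\to\infty}\frac1r\int_{1<|x|<r}|p\cdot\nabla\Gamma|=\int_{|x|<1}\fint_Y|p(y)\cdot\nabla\Gamma(x)|\,dy\,dx=:c_0 .
\]
Lemma \ref{lsum} shows that $c_0>0$. This proves (\ref{t1b}).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t2}]
The interval $I_\pm$ is now a compact subset of the gap, so $\beta$ has finite rank. Let $H\psi=e\psi$ with $e\in I_\pm$, and put $W=V\one_{\{|x|>r\}}$. For large $r$, the number $e$ is not in the spectrum of $H_0+W$, and $\psi=R_W(e)(V-W)\psi$. By (\ref{ct}), $\|\psi\|_{L^\infty(Y_a)}\le C_s\la a\ra^{-s}$ for every $s$. Together with (\ref{decay}) and Lemma \ref{lT}, this gives
\begin{equation}\label{Fg}
[F]\le C\kappa_{11}*g^2+C\kappa_6 .
\end{equation}
By Lemma \ref{luniq}, $V=GF$. So (\ref{Gconv}) and (\ref{conv}) yield
\[
g\le C\kappa_2*g^2+C\kappa_2 .
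\]

Let $h(r)=\sup_{|a|\ge r}g_a$. For $|a|\ge r$, we split the convolution at $|b|=r/2$ and use the Cauchy--Schwarz inequality on the outer part. This gives
\[
h(r)\le Cr^{-2}+C\|\kappa_2\|_{\ell^2}\Big(\sum_{|b|\ge r/2}g_b^2\Big)^{1/2}h(r/2).
\]
For large $r$, the coefficient of $h(r/2)$ is at most $1/8$. Then $r^2h(r)\le C+\frac12(r/2)^2h(r/2)$, so $g\le C\kappa_2$. By (\ref{Fg}), $[F]\le C\kappa_4$. Estimate (\ref{t2a}) follows from (\ref{far1}) and (\ref{twoscale}).

Suppose that $q=0$. Then (\ref{far1}) gives $g_a\le C\la a\ra^{-3}\ln(2+|a|)$, and (\ref{Fg}) gives $[F]\le C\kappa_{11/2}$. Hence (\ref{t2b}) follows from (\ref{far2}) and (\ref{twoscale}), with
\[
d=\int\big(x+\chi(x)\big)\big(\nu-\rho_Q-\Pi V\big)\,dx .
\]

It remains to prove (\ref{t2c}). If $Q\in\gS_1$, then $\rho_Q\in L^1$. If $\rho_Q\in L^1$, then $q=0$ by Theorem \ref{t1}. The matrix $\nabla^2\Gamma(x)$ is invertible and homogeneous of degree $-3$. So (\ref{t2b}) and Lemma \ref{lsum} give
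\[
\|\rho_Q\|_{L^1(Y_a)}\ge c|d|\,|a|^{-3}-C|a|^{-4}
\]
for large $|a|$, and summability forces $d=0$. Finally, if $q=0$ and $d=0$, then $g\le C\kappa_4$ by (\ref{far2}), and $[Q_1(V)]\le C\kappa_4$ by (\ref{Q1g}). By (\ref{loc}), all three terms in (\ref{dec}) are trace class.
\end{proof}

\begin{remark}\rm
The screened charge can still be defined as an improper integral. Let $\varphi\in C_c^\infty(\R^3)$ equal $1$ near the origin. By (\ref{t1a}),
\[
\lim_{r\to\infty}\int(\nu-\rho_Q)\,\varphi(x/r)\,dx=-\frac q{4\pi}\int\Gamma\Delta\varphi .
\]
When $\epsilon$ is a scalar, the limit equals $q/\epsilon$.
\end{remark}

\section{Binding and ionization}

We keep the notation of Section 4.

\begin{lemma}\label{leig}
Let $Q$ be a ground state. If $q>0$, then $H$ has infinitely many eigenvalues in $(\mu_0,\Sigma_+)$, counted with multiplicity, and $\mu<\Sigma_+$. If $q<0$, then $H$ has infinitely many eigenvalues in $(\Sigma_-,\mu_0)$, and $\mu>\Sigma_-$.
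\end{lemma}

\begin{proof}
Let $q>0$. Take a Bloch wave $\psi\neq0$ with $H_0\psi=\Sigma_+\psi$, and a real $h\ne0$ in $C_c^\infty(\{1<|x|<2\})$. For $u_r=r^{-3/2}h(x/r)\psi$ we have
\[
\|(H_0-\Sigma_+)u_r\|_2^2+|\la u_r,(H_0-\Sigma_+)u_r\ra|\le Cr^{-2}.
\]
Since $|\psi|$ is bounded and periodic, (\ref{t1a}) gives $\int V|u_r|^2\le-c/r$ and $\int|V||u_r|^2\le C/r$ for large $r$. As $V\to0$ at infinity, $\|Vu_r\|_2^2=o(1/r)$. Therefore
\[
\la(H-\Sigma_+)u_r,(H-\mu_0)u_r\ra=\|(H-\Sigma_+)u_r\|_2^2+(\Sigma_+-\mu_0)\la u_r,(H-\Sigma_+)u_r\ra<0
\]
for large $r$. The functions $u_{2^j}$ have disjoint supports, so this quadratic form is negative on a space of infinite dimension. Hence $\one_{(\mu_0,\Sigma_+)}(H)$ has infinite rank. If $\mu=\Sigma_+$, this projection is at most $\beta$, by (\ref{scf}), which contradicts $\beta\in\gS_1$. For $q<0$ we replace $\Sigma_+$ by $\Sigma_-$.
\end{proof}

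\begin{lemma}\label{lapr}
Assume (\ref{decay}). Every ground state satisfies $\|\nabla V\|_2+\|V\|_\infty+\|\varrho\|_\infty\le C$. For $\eta>0$, the set
\[
S=\{0\}\cup\{a\in\Lambda:\ g_a+\|V\|_{L^\infty(Y_a)}>\eta\}
\]
has at most $C_\eta$ elements. Here $C$ depends only on $M$ and the crystal, and $C_\eta$ also depends on $\eta$.
\end{lemma}

\begin{proof}
By (P2) and continuity, the first term in (\ref{energy}) is nonnegative for $\mu\in[\Sigma_-,\Sigma_+]$. So $\cE_\mu(Q)\le\cE_\mu(0)=0$ implies
\[
\|\nabla V\|_2^2=4\pi D(\rho_Q-\nu,\rho_Q-\nu)\le4\pi D(\nu,\nu).
\]
Thus $\|V\|_6\le C$, and $V$ is $\Delta$-bounded with relative bound zero and uniform constants. It follows that $\one_{(-\infty,\Sigma_+]}(H)$ maps $L^2$ into $H^2\subset L^\infty$ with norm at most $C$. Its density is therefore at most $C$, and so are the densities of the smaller operators $P+Q$ and $\beta$. The same argument bounds the density of $P$. Hence $\|\rho_Q\|_\infty+\|\varrho\|_\infty\le C$.

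Interior estimates for $-\Delta V=4\pi(\rho_Q-\nu)$ now give $\sup_a|V|_{0,a}\le C$, so $\|V\|_{C^{1/2}(\R^3)}\le C$. If $|V(x)|>\eta/2$, then $\int_{B(x,1)}|V|^6\ge c_\eta$. Together with $\|V\|_6+\|g\|_{\ell^2}\le C$, this bounds the size of $S$.
\end{proof}

\begin{lemma}\label{lion}
Assume (\ref{decay}). Every ground state satisfies $|\Tr_0Q|\le C$, where $C$ depends only on $M$ and the crystal.
\end{lemma}

\begin{proof}
By Lemma \ref{lapr}, we may fix $L$ and the two functions $f$ independently of the ground state. Lemmas \ref{lT} and \ref{lapr} then give $\sum_a[T]_a\le C$. So it suffices to bound $n=\Tr\beta=\int\varrho$.

Let $0<\eta\le\min(\eta_0,1)$, to be chosen below, and let $S$ be as in Lemma \ref{lapr}. Constants without the subscript $\eta$ are independent of $\eta$. For $r\ge1$, put
\[
w(x)=\min_{s\in S}\la x-s\ra,\qquad\theta=\min(w,r)^{1/2},\qquad
\Phi(x)=\int\frac{\varrho(y)}{\la x-y\ra}\,dy,\qquad J_r=\int\theta^2\varrho\,\Phi .
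\]
The function $\theta$ is bounded and $1$-Lipschitz, and $J_r<\infty$. No constant below depends on $r$.

\smallskip\noindent\emph{Step 1: the nonlinear polarization.}
Let $t=[\rho_T-\nu]$ and $\Theta=\kappa_1*t$, which is finite. By Lemma \ref{lT},
$t\le C(\kappa_{11}*g^2+\one_S+\kappa_6)$. Hence, by (\ref{conv}),
\begin{equation}\label{Theta}
\Theta\le C_\eta w^{-1}+C\kappa_1*(\one_{S^c}\,g^2).
\end{equation}
Since $V=GF$, estimate (\ref{Gconv}) gives $g\le C\kappa_2*(t+[\varrho])$. We use this for one factor $g$ in (\ref{Theta}). By H\"older's inequality and (\ref{conv}),
\[
\sum_{b\notin S}\frac{g_b}{\la a-b\ra\la b-a'\ra^2}
\le\|\one_{S^c}\,g\|_{\ell^{5/2}}\big((\kappa_{5/3}*\kappa_{10/3})(a-a')\big)^{3/5}
\le\frac{C\eta^{1/5}}{\la a-a'\ra}.
\]
By (\ref{rh}), $\kappa_1*[\varrho]\le C\Phi$ on $\Lambda$. Therefore $\Theta\le C_\eta w^{-1}+C\eta^{1/5}(\Theta+\Phi)$. For small $\eta$, we absorb $\Theta$ into the left side. The values of $w$, and those of $\Phi$, are comparable within each cell. So (\ref{Gconv}) gives, on all of $\R^3$,
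\begin{equation}\label{Vpt}
|V\mp G\varrho|\le C\eta^{1/5}\Phi+C_\eta w^{-1},\qquad|V|\le C\Phi+C_\eta w^{-1}.
\end{equation}

\smallskip\noindent\emph{Step 2: the eigenvalue equation.}
Let $H\psi=e\psi$, with $e\in I_\pm$ and $\|\psi\|_2=1$. Then $\|\psi\|_{H^1}\le C$. For $u=\theta\psi\in H^1$ we have
\begin{align*}
\la u,(H_0-e)u\ra+\int\theta^2V|\psi|^2&=\frac12\int|\nabla\theta|^2|\psi|^2,\\
(H_0-e)u&=-\theta V\psi-\tfrac12{\rm div}(\psi\nabla\theta)-\tfrac12\nabla\theta\cdot\nabla\psi .
\end{align*}
For the upper sign, $H_0-e\ge0$ on the range of $P^\perp$, and $H_0-e\le-2\eta_0$ on the range of $P$. For the lower sign, $H_0-e\le0$ on the range of $P$, and $H_0-e\ge2\eta_0$ on the range of $P^\perp$. In both cases, the spectral theorem gives
\[
\mp\la u,(H_0-e)u\ra\le C\|(H_0-e)u\|_{H^{-1}}^2\le C\int\theta^2V^2|\psi|^2+C .
\]
We insert this in the first identity and sum over $\psi=\psi_j$ with the weights $n_j$. The result is
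\[
\pm\int\theta^2V\varrho\le C\int\theta^2V^2\varrho+Cn .
\]
On $Y_a$ with $a\in S$ we have $\theta^2V^2\le C$. On the other cells, $|V|\le\eta$, so (\ref{Vpt}) gives $\theta^2V^2\le C\eta\,\theta^2\Phi+C_\eta$. Thus
\begin{equation}\label{upper}
\pm\int\theta^2V\varrho\le C\eta J_r+C_\eta n .
\end{equation}

\smallskip\noindent\emph{Step 3: the repulsion.}
By (\ref{Vpt}), Lemma \ref{lpos} and $\|\varrho\|_2^2\le Cn$,
\[
\pm\int\theta^2V\varrho\ge(c-C\eta^{1/5})J_r-C_\eta n .
\]
We compare this with (\ref{upper}) and fix $\eta$ small enough to obtain $J_r\le Cn$. Letting $r\to\infty$ gives $\int w\varrho\,\Phi\le Cn$.

Partition $\R^3$ into sets $\Omega_s$, $s\in S$, on which $w(x)=\la x-s\ra$. Since $\la x-s\ra+\la y-s\ra\ge\la x-y\ra$, we have
\[
\int w\varrho\,\Phi=\frac12\iint\frac{w(x)+w(y)}{\la x-y\ra}\varrho(x)\varrho(y)\,dx\,dy
\ge\frac12\sum_{s\in S}\Big(\int_{\Omega_s}\varrho\Big)^2\ge\frac{n^2}{2\,\#S}.
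\]
Hence $n\le C$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t3}]
Let $\mathcal M$ be the set of $\mu$ for which a ground state exists. By (P2) and Lemma \ref{lEL},
\[
(\Sigma_-,\Sigma_+)\subset\mathcal M\subset[\Sigma_-,\Sigma_+].
\]
The energy is convex, and strictly convex in the density. So all ground states with the same $\mu$ have the same $V$. By (\ref{t1a}) they have the same $q$. Hence $N(\mu)=\Tr_0Q$ is well defined on $\mathcal M$. Comparing the energies of two ground states shows that $N(\mu)$ is nondecreasing.

A ground state is a minimizer for $E(N(\mu))$. Conversely, $E$ is finite and convex on $\R$, and a minimizer for $E(N)$ minimizes $\cE_\mu$ for any subgradient $\mu$ of $E$ at $N$. The set in the theorem is therefore $N(\mathcal M)$.

We claim that if $\mu_n\in\mathcal M$, $\mu_n\to\mu$ and $N(\mu_n)\to N_*\in\R$, then $\mu\in\mathcal M$ and $N(\mu)=N_*$. Let $Q_n$ be corresponding ground states. Their energies lie in $[-\frac12D(\nu,\nu),0]$, so along a subsequence $\cE_{\mu_n}(Q_n)\to E_*\le\inf_\cK\cE_\mu$. Also $\cE_{\mu_0}(Q_n)$ is bounded. By (P3), there is $Q\in\cK$ with
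\[
\cE_\mu(Q)+(\mu-e)\Tr_0Q\le E_*+(\mu-e)N_*\qquad\text{for all }e\in(\Sigma_-,\Sigma_+).
\]
Letting $e\to\mu$ shows that $Q$ is a ground state, with energy $E_*$. Hence $(\mu-e)(N(\mu)-N_*)\le0$ for all such $e$. If $\mu$ is inside the gap, this proves the claim. If $\mu=\Sigma_+$, it gives $N(\mu)\le N_*$, and monotonicity gives the reverse inequality. The case $\mu=\Sigma_-$ is symmetric.

By the claim and monotonicity, $N(\cdot)$ is continuous on $\mathcal M$. Moreover, either $N(\mu)\to+\infty$ as $\mu\uparrow\Sigma_+$, or $\Sigma_+\in\mathcal M$. In the second case, Lemma \ref{leig} gives $q\le0$, that is, $N(\Sigma_+)\ge Z$. Similarly, either $N(\mu)\to-\infty$ as $\mu\downarrow\Sigma_-$, or $\Sigma_-\in\mathcal M$ and $N(\Sigma_-)\le Z$. So $N(\mathcal M)$ is a closed interval containing $Z$. Under (\ref{decay}), it lies in $[-C,C]$ by Lemma \ref{lion}.
\end{proof}

\begin{thebibliography}{99}

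\bibitem{Adler} S.~L. Adler, \emph{Quantum theory of the dielectric constant in real solids}, Phys. Rev. \textbf{126} (1962), 413--420.

\bibitem{AL} M.~Avellaneda and F.~Lin, \emph{$L^p$ bounds on singular integrals in homogenization}, Comm. Pure Appl. Math. \textbf{44} (1991), 897--910.

\bibitem{CDL} \'E.~Canc\`es, A.~Deleurence, and M.~Lewin, \emph{A new approach to the modeling of local defects in crystals: the reduced Hartree--Fock case}, Comm. Math. Phys. \textbf{281} (2008), 129--177. Numbering as in arXiv:math-ph/0702071.

\bibitem{CE} \'E.~Canc\`es and V.~Ehrlacher, \emph{Local defects are always neutral in the Thomas--Fermi--von Weisz\"acker theory of crystals}, Arch. Ration. Mech. Anal. \textbf{202} (2011), 933--973.

\bibitem{CL} \'E.~Canc\`es and M.~Lewin, \emph{The dielectric permittivity of crystals in the reduced Hartree--Fock approximation}, Arch. Ration. Mech. Anal. \textbf{197} (2010), 139--177. Numbering as in arXiv:0903.1944.

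\bibitem{CLL} I.~Catto, C.~Le Bris, and P.-L. Lions, \emph{On the thermodynamic limit for Hartree--Fock type models}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{18} (2001), 687--760.

\bibitem{CT} J.~M. Combes and L.~Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. \textbf{34} (1973), 251--270.

\bibitem{Davies} E.~B. Davies, \emph{Spectral Theory and Differential Operators}, Cambridge University Press, 1995.

\bibitem{GL} D.~Gontier and S.~Lahbabi, \emph{Supercell calculations in the reduced Hartree--Fock model for crystals with local defects}, arXiv:1512.08636.

\bibitem{GLS} P.~Gravejat, M.~Lewin, and \'E.~S\'er\'e, \emph{Ground state and charge renormalization in a nonlinear model of relativistic atoms}, Comm. Math. Phys. \textbf{286} (2009), 179--215.

\bibitem{KLS} C.~Kenig, F.~Lin, and Z.~Shen, \emph{Periodic homogenization of Green and Neumann functions}, Comm. Pure Appl. Math. \textbf{67} (2014), 1219--1262.

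\bibitem{KR} P.~Kuchment and A.~Raich, \emph{Green's function asymptotics near the internal edges of spectra of periodic elliptic operators. Spectral edge case}, Math. Nachr. \textbf{285} (2012), 1880--1894.

\bibitem{Lahbabi} S.~Lahbabi, \emph{The reduced Hartree--Fock model for short-range quantum crystals with defects}, arXiv:1303.1165.

\bibitem{Levitt} A.~Levitt, \emph{Screening in the finite-temperature reduced Hartree--Fock model}, Arch. Ration. Mech. Anal. \textbf{238} (2020), 901--927.

\bibitem{Lieb} E.~H. Lieb, \emph{Bound on the maximum negative ionization of atoms and molecules}, Phys. Rev. A \textbf{29} (1984), 3018--3028.

\bibitem{PCM} R.~M. Pick, M.~H. Cohen, and R.~M. Martin, \emph{Microscopic theory of force constants in the adiabatic approximation}, Phys. Rev. B \textbf{1} (1970), 910--920.

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.

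\bibitem{Se} E.~V. Sevost'janova, \emph{An asymptotic expansion of the solution of a second order elliptic equation with periodic rapidly oscillating coefficients}, Math. USSR-Sb. \textbf{43} (1982), 181--198.

\bibitem{Solovej} J.~P. Solovej, \emph{Proof of the ionization conjecture in a reduced Hartree--Fock model}, Invent. Math. \textbf{104} (1991), 291--311.

\bibitem{Wiser} N.~Wiser, \emph{Dielectric constant with local field effects included}, Phys. Rev. \textbf{129} (1963), 62--69.

\bibitem{Zhislin} G.~M. Zhislin, \emph{A study of the spectrum of the Schr\"odinger operator for a system of several particles}, Trudy Moskov. Mat. Obshch. \textbf{9} (1960), 81--120.

\end{thebibliography}
\end{document}
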